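\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Irrational enumeration beyond the first term:\\ sharp error bounds without Diophantine conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bevan and Cond\'e found the leading asymptotics of combinatorial classes whose objects have irrational sizes, and suggested that further terms should follow as in classical singularity analysis.
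For sequences and trees, we determine exactly when the full expansion is valid.
It never is if the objects are built from pieces of finitely many sizes.
It always is, with no arithmetic hypothesis, if the sizes include a suitably smooth sequence of sublinear growth.
When this sequence grows like $n^a$, the relative error at size $x$ is $O(\exp(-c(\log x)^{(1+a)/2a}))$, and the exponent is best possible.
When it grows logarithmically, the error is stretched exponential.
This applies to Kalm\'ar's problem on ordered factorizations, and to factorizations into the values of a polynomial.
The main ingredient is an optimal lower bound on how close a large multiple of a smooth sequence can be to a sequence of integers.
\end{abstract}

\section{Introduction}

Singularity analysis supplies much more than a leading term.
If an ordinary generating function $f$ has a single dominant singularity, of type $(1-z/\rho)^{-\alpha}$, then its local expansion there yields a complete asymptotic series for its coefficients~\cite{FO,FS}:
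\[
[z^n]f(z)\;\sim\;\rho^{-n}n^{\alpha-1}\big(c_0+c_1n^{-1}+c_2n^{-2}+\cdots\big).
\]
Bevan and Cond\'e~\cite{BC} consider classes $\CCC$ whose objects have arbitrary nonnegative real sizes, the set $\CCC_{\le x}$ of objects of size at most $x$ being finite for each $x$.
From the generating function $f_\CCC(z)=\sum_{\mathfrak c\in\CCC}z^{|\mathfrak c|}$ they obtain the first term, $|\CCC_{\le x}|\sim e_0\,\rho^{-x}x^{\alpha-1}$, and they propose the calculation of further terms.

The obstacle is that infinitely many other singularities come arbitrarily close to being dominant.
How quickly they do so is a question of simultaneous Diophantine approximation, which for given real numbers is usually intractable.
In this paper we show that smoothness can take the place of arithmetic, and we find how strong an error bound it guarantees.

\subsubsection*{Regular classes}

Our objects are assembled from countably many \emph{atoms}, indexed by $j$, with sizes $\gamma_j\ge0$.
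Different atoms may have the same size.
Throughout, $0<\rho<1$ and $\mu=\log(1/\rho)$.

We call $\CCC$ \emph{sequence-like} if, for $0<z<\rho$,
\[
f_\CCC(z)\;=\;g(z)+\frac{h(z)}{(1-b(z))^{\alpha}},\qquad b(z)=\sum_j z^{\gamma_j},\qquad b(\rho)=1,\qquad h(\rho)\ne0 .
\]
Here $\alpha\in\bbR\setminus\{0,-1,-2,\ldots\}$, and $g$, $h$ and $b$ are series with real coefficients and nonnegative real exponents that converge absolutely somewhere beyond $\rho$.
In this case we put $p_j=\rho^{\gamma_j}$ and $\lambda_j=\gamma_j$.
The basic example is the class of tilings of a strip by tiles of lengths $\gamma_j$, for which $f_\CCC=1/(1-b)$.

We call $\CCC$ \emph{tree-like} if it can be identified with the class of finite plane trees whose vertices are copies of atoms, where a copy of atom $j$ has $k_j$ children and sizes add.
Then
\[
f_\CCC(z)=\Phi\big(z,f_\CCC(z)\big),\qquad\text{where }\ \Phi(z,y)=\sum_jz^{\gamma_j}y^{k_j}.
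\]
We make the usual assumptions: some $k_j$ is at least $2$, and for some $\tau>0$ we have $\Phi(\rho,\tau)=\tau$ and $\Phi_y(\rho,\tau)=1$, with $\Phi$ convergent in a neighbourhood of $(\rho,\tau)$.
Let atom $0$ be a leaf of least size.
In this case we put $\alpha=-\frac12$, $p_j=\rho^{\gamma_j}\tau^{k_j-1}$ and $\lambda_j=\gamma_j+(k_j-1)\gamma_0$.

In both cases $\sum p_j=1$ and $\lambda_j\ge0$.
A class of either kind is \emph{regular} if the $\lambda_j$ do not all lie in one cyclic subgroup of $\bbR$.

\subsubsection*{The predicted expansion}

Let $F(s)=\sum_{\mathfrak c\in\CCC}e^{-(\mu+s)|\mathfrak c|}$ be the Dirichlet generating function of a regular class, shifted so as to converge for $\re s>0$.
As we shall see, $F(s)=G(s)+H(s)s^{-\alpha}$ near the origin, with $G$ and $H$ analytic.
The contribution of this singularity is
\[
M(x)\;=\;\frac1{2\pi i}\int_{|s|=\eta}\frac{H(s)\,s^{-\alpha}}{\mu+s}\,e^{sx}\,ds ,
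\]
where $\eta>0$ is small and the circle starts and ends at $-\eta$.
Changing $\eta$ alters $M(x)$ by an exponentially small amount.
If $H(s)/(\mu+s)=\sum h_ks^k$, then Hankel's formula for $1/\Gamma$ gives
\[
M(x)\;\sim\;x^{\alpha-1}\sum_{k\ge0}\frac{e_k}{x^k},\qquad\text{where }\ e_k=\frac{h_k}{\Gamma(\alpha-k)} .
\]
For a simple pole, $M(x)$ is just the constant $e_0$.
We define the \emph{relative error} $E(x)$ by
\[
|\CCC_{\le x}|\;=\;\rho^{-x}\big(M(x)+x^{\alpha-1}E(x)\big).
\]
We say that $\CCC$ has a \emph{complete expansion} if $E(x)=O(x^{-\kappa})$ for every $\kappa$, that is, if
\[
|\CCC_{\le x}|\;\sim\;\rho^{-x}x^{\alpha-1}\big(e_0+e_1x^{-1}+e_2x^{-2}+\cdots\big).
\]

\subsubsection*{Curved sequences}

Let $\Delta$ be the forward difference operator.
A real sequence $(\ell_n)_{n\ge1}$ is \emph{curved} if, for some $d\ge0$, some $n_0\ge1$ and a fixed sign,
\begin{equation}\label{eqCurved}
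\pm\Delta^d\ell_{n_0+n}\;=\;\int_0^1y^n\psi(y)\,dy\qquad(n\ge0),
\end{equation}
where $\psi$ is integrable and, for some $\nu\ge0$, satisfies $\psi(y)\ge(1-y)^\nu$ for all $y$ near $1$.
The values of any non-polynomial real algebraic function form a curved sequence.
So do the values of the logarithm of any positive nonconstant algebraic function, and the powers $n^a$ for any real $a\notin\bbN$ (Proposition~\ref{propCurved}).

A regular class \emph{contains} $(\ell_n)$ if it has distinct atoms of sizes $\ell_1,\ell_2,\ldots$, which in the tree-like case all have the same number of children.
Its other atoms are unrestricted.
Here is our main result.
As usual, $X\ll Y$ means $X=O(Y)$, and constants may depend on the class.

\begin{thm}\label{thmMain}
Suppose that a regular class contains a curved sequence $(\ell_n)$.
\begin{enumerate}[(a)]
\item If $\ell_n=o(n)$, then the class has a complete expansion.
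\item If $\ell_n=O(n^a)$, where $0<a\le1$, then for some $c>0$,
\[
E(x)\;\ll\;\exp\!\big(-c\,(\log x)^{\frac{1+a}{2a}}\big).
\]
\item If $\ell_n\le\beta\log n+O(1)$, then for some $c>0$,
\[
E(x)\;\ll\;\exp\!\big(-c\,x^{\frac1{2\beta\mu+1}}\big).
\]
\end{enumerate}
\end{thm}

The first two parts are best possible, and the third has the right shape.

\begin{thm}\label{thmSharp}
For each $a\in(0,1]$, there is a curved sequence $\ell_n=n^a+O(1)$ and a constant $C$ such that the strip tilings with tile lengths $\ell_n$ have
$E(x)\ne O\big(\exp(-C(\log x)^{\frac{1+a}{2a}})\big)$.
There is also a curved sequence $\ell_n=\log n+O(1)$ for which $E(x)\ne O(\exp(-x^\theta))$ whenever $\theta>\frac1{2\mu-1}$.
\end{thm}

\subsubsection*{Resonance}

The error is governed by the \emph{resonance function}
\[
D(t)\;=\;\sum_jp_j\,(1-\cos t\lambda_j).
\]
For a regular class, $D$ is continuous and vanishes only at $0$.
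Each $t$ at which $D(t)$ is small gives rise to a singularity of $F$ just to the left of the imaginary axis.
This leads to the following criterion.

\begin{thm}\label{thmCriterion}
A regular class has a complete expansion if and only if $D(t)=t^{-o(1)}$ as $t\to\infty$.
Moreover, if $E(x)\ll x^{-\kappa}$ for some $\kappa>0$, then $D(t)\gg t^{-1/\kappa}$ for $t\ge2$.
\end{thm}

Theorem~\ref{thmMain} therefore needs a lower bound on $D(t)$ that holds for \emph{every} large $t$.
It is provided by the next result, which is the core of the paper.
We write $\|y\|$ for the distance from $y$ to the nearest integer.

\begin{thm}\label{thmMod}
For each curved sequence $(\ell_n)$ there is a constant $C$ such that, for all real $u\ge C$ and all $N\ge C\log u$,
\[
\sum_{n\le N}\|u\ell_n\|^2\;\ge\;\exp\!\Big(-C-C\,\frac{\log^2u}{N}\Big).
\]
In particular, $\sum_{n\le\log^2u}\|u\ell_n\|^2\gg1$.
\end{thm}

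The quantity $(\log^2u)/N$ is of the optimal order for $N$ up to $(\log u/\log\log u)^2$.
See Proposition~\ref{propOptimal}.

\subsubsection*{Context}

For a finite set of tiles, the connection between poles, Diophantine approximation and error terms was developed by Lapidus and van Frankenhuijsen~\cite{LvF}.
Related analyses were made by Flajolet, Roux and Vall\'ee~\cite{FRV} for digital trees and by Boyer~\cite{Boyer} for the renewal theorem.
The rates in these works depend on Diophantine conditions.
Section~\ref{sectAnalysis} carries the same circle of ideas over to branch points and to infinitely many atoms.

The classical problem with infinitely many atoms is Kalm\'ar's~\cite{Kalmar}, that of counting ordered factorizations, in which the sizes are $\log2,\log3,\ldots$\,.
Kalm\'ar proved that $E(x)\ll\exp(-c\log x\log\log x)$.
Ikehara~\cite{Ikehara} obtained $\exp(-(\log x)^{4/3-\veps})$ and Hwang~\cite{Hwang} obtained $\exp(-(\log x)^{3/2-\veps})$; see~\cite{KL} for the history.
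The exponent $3/2$ corresponds to the reach of Vinogradov's method for exponential sums, which needs $\exp(C(\log u)^{2/3})$ terms.
Theorem~\ref{thmMod} asks for much less cancellation, and gets it from $\log^2u$ terms.
For the particular sequence $\log n$, one can also use the zeros of the zeta function, and the Riemann hypothesis gives a better exponent than Theorem~\ref{thmMain}(c) does.
We work this out in Section~\ref{sectKalmar}.
That route requires an Euler product, and so is not available for general curved sequences.

The idea of annihilating a nearly integral sequence by a recurrence with small coefficients goes back to Thue and Pisot (see~\cite{Pisot}).
We combine it with Vaaler's theorem on linear forms~\cite{Vaaler}, and with two inequalities for polynomials, due to Coppersmith and Rivlin~\cite{CR} and to Borwein, Erd\'elyi and K\'os~\cite{BEK}.

\subsubsection*{Outline}

Section~\ref{sectApplications} applies the theorems to tilings, factorizations, paths and trees.
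Section~\ref{sectMod} proves Theorem~\ref{thmMod} and shows that it is optimal; it makes no use of generating functions.
Section~\ref{sectAnalysis} locates the singularities of $F$ and completes the proofs of Theorems~\ref{thmMain}--\ref{thmCriterion}.

\section{Applications}\label{sectApplications}

\subsection{Establishing that a sequence is curved}

In practice, curvedness can be read off from an expansion at infinity.

\begin{prop}\label{propCurved}
Suppose that, for large $x$,
\[
\ell(x)\;=\;\beta\log x+x^{a}\sum_{k\ge0}a_kx^{-k/q},
\]
where $q$ is a positive integer, the other constants are real, and the series converges.
If $\ell$ is not a polynomial, then $(\ell(n))$ is curved.
\end{prop}
\begin{proof}
Take an integer $d>\max(a,0)$.
Then $\ell^{(d)}(x)=\sum b_kx^{-\nu_k}$, where $0<\nu_0<\nu_1<\cdots$ and $b_0\ne0$.
This is the Laplace transform of $\phi(v)=\sum b_kv^{\nu_k-1}/\Gamma(\nu_k)$.
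The latter series is asymptotic to its first term as $v\to0$.
Since $|b_k|$ grows at most exponentially in $\nu_k$, it is $O(e^{Rv})$ as $v\to\infty$, for some $R$.
For large $n$,
\[
\Delta^d\ell(n)=\int_{[0,1]^d}\ell^{(d)}(n+y_1+\cdots+y_d)\,dy=\int_0^\infty e^{-nv}\Big(\frac{1-e^{-v}}v\Big)^{\!d}\phi(v)\,dv .
\]
The substitution $y=e^{-v}$ gives~\eqref{eqCurved}, with $n_0$ large and $\nu=\nu_0$.
\end{proof}

If~\eqref{eqCurved} holds for $d$, then it holds for $d+1$ with density $(1-y)\psi(y)$.
So a curved sequence remains curved when a constant is added to it.
By Theorem~\ref{thmMod}, it does not lie in a cyclic group.
Thus a sequence-like or tree-like class that contains a curved sequence is automatically regular.

\subsection{Tilings}

Let $\mathcal T$ be the class of strip tilings with one tile of each length $n^a$, where $0<a<1$.
By Theorem~\ref{thmMain}(b), whatever the arithmetic nature of $a$,
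\[
|\mathcal T_{\le x}|\;=\;\frac{\rho^{-x}}{\mu\sum_n n^a\rho^{n^a}}\Big(1+O\big(\exp(-c(\log x)^{\frac{1+a}{2a}})\big)\Big),
\qquad\text{where }\sum_{n\ge1}\rho^{n^a}=1 .
\]

Two explicit examples show what happens when the lengths grow faster.
Let $u$ be the least common multiple of $1,\ldots,N$, so that $\log u\ll N$.
For tile lengths $n+1/n$, we have $D(2\pi u)\ll\rho^N$.
By Theorems~\ref{thmMain}(b) and~\ref{thmCriterion}, the relative error is $O(x^{-\kappa})$ for some positive $\kappa$ but not for all.
For tile lengths $n^2+1/n$, we have $D(2\pi u)\ll\rho^{N^2}$, and the relative error is not $O(x^{-\kappa})$ for any positive $\kappa$.

\subsection{Ordered factorizations}\label{sectKalmar}

Let $Q$ be a real polynomial of degree $d\ge1$ with $1<Q(1)<Q(2)<\cdots$.
Let $K_Q(X)$ be the number of finite sequences of values $Q(n)$ whose product is at most $X$.
These are strip tilings of length at most $\log X$ with tile lengths $\log Q(n)$.
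Write $Z(s)=\sum_{n\ge1}Q(n)^{-s}$, and let $\mu>1/d$ satisfy $Z(\mu)=1$.
Theorem~\ref{thmMain}(c) gives
\begin{equation}\label{eqKalmar}
K_Q(X)\;=\;-\frac{X^\mu}{\mu Z'(\mu)}+O\Big(X^\mu\exp\big(-c(\log X)^{\theta}\big)\Big),\qquad\theta=\frac1{2d\mu+1}.
\end{equation}

Kalm\'ar's problem is the case $Q(n)=n+1$, in which $Z=\zeta-1$ and $\mu=1.72864\ldots$\,.
So Hwang's saving of $\exp(-(\log\log X)^{3/2-\veps})$ is replaced by $\exp(-c(\log X)^{0.2243\ldots})$.
No exponent above $1/\mu=0.578\ldots$ is possible.
Indeed, Klazar and Luca~\cite{KL} show that infinitely many integers $n$ have more than $n^\mu\exp(-C(\log n/\log\log n)^{1/\mu})$ ordered factorizations.

In this one case there is a second approach.
Suppose that $\zeta$ has no zeros with real part greater than $\vartheta<1$.
The explicit formula for the von Mangoldt function $\Lambda$ then gives
\[
\sum_{n\le y}\Lambda(n)\Big(1-\frac ny\Big)n^{-it}\;\ll\;\frac y{t^2}+y^\vartheta\log t\qquad(t,y\ge2).
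\]
Take $y=(C\log t)^{1/(1-\vartheta)}$, with $C$ and $t$ large.
By the prime number theorem, it follows that $\sum_{n\le y}\Lambda(n)(1-\cos(t\log n))\ge y/4$, and so $D(t)\gg y^{1-\mu}/\log y$.
Proposition~\ref{propUpper} below, with $T=\exp(x^\theta)$, now gives~\eqref{eqKalmar} for every $\theta<(1-\vartheta)/(\mu-\vartheta)$.
The value $\vartheta=7/8$ from~\cite{OpenAI} yields $0.146\ldots$, which is weaker than our exponent.
The Riemann hypothesis, a proof of which was announced by Alp\"oge in November 2026 (see~\cite[Section~6.2]{Guo}), yields the stronger $1/(2\mu-1)=0.4069\ldots$\,.
None of our theorems relies on either result.

\subsection{Lattice paths and trees}

Suppose first that the atoms of a regular class have just $d$ distinct nonzero sizes, $\beta_1,\ldots,\beta_d$.
Then $D(2\pi u)\ll\max_i\|u\beta_i\|^2$, using $\sum p_jk_j^2<\infty$ in the tree-like case.
By Dirichlet's approximation theorem, this is $O(u^{-2/(d-1)})$ for arbitrarily large multiples $u$ of $1/\beta_1$.
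So Theorem~\ref{thmCriterion} rules out $E(x)\ll x^{-\kappa}$ for every $\kappa>(d-1)/2$.
The irrational Motzkin paths of~\cite{BC} have $d=2$, as do the trees with leaves of irrational size.
For these classes, even the predicted term $e_1/x$ is swamped by the error.

Now consider binary trees whose leaves have size zero and whose internal vertices may have any of the sizes $\ell_1,\ell_2,\ldots$\,.
Here $\Phi(z,y)=1+y^2\sum z^{\ell_n}$, and $\rho$ is defined by $\sum\rho^{\ell_n}=\frac14$.
Writing $m_i=4\sum\ell_n^i\rho^{\ell_n}$ and solving the quadratic equation, we find that the predicted expansion begins
\begin{equation}\label{eqBinary}
|\CCC_{\le x}|\;\sim\;\frac{\sqrt{m_1}}{\mu\sqrt\pi}\,\rho^{-x}x^{-3/2}\Big(1+\frac3{2x}\Big(\frac1\mu+\frac{m_2}{4m_1}-m_1\Big)+\cdots\Big).
\end{equation}
By Theorem~\ref{thmMain}(a), this is valid to all orders if $\ell_n=n^a$ with $0<a<1$, or if $\ell_n=\log(n+1)$.

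The tall-Dyck paths of~\cite{BC}, drawn with steps of width $w>0$ and counted by Euclidean length, are the case $\ell_n=2\sqrt{w^2+n^2}$.
Theorem~\ref{thmMain}(b) saves a power of $x$ for every real $w$.
When $w=1$, arithmetic gives more.
Each prime $p\equiv1\pmod4$ divides some $1+n^2$ exactly once, so the $\ell_n$ include algebraic numbers $\beta_1,\ldots,\beta_d$ that are linearly independent over $\bbQ$, with $d$ as large as we like.
Schmidt's theorem~\cite{Schmidt} says that $\max_i\|q\beta_i/\beta_1\|\gg q^{-1/(d-1)-\veps}$ for positive integers $q$.
Taking $q$ to be the integer nearest to $t\beta_1/2\pi$, we get $D(t)\gg t^{-2/(d-1)-2\veps}$.
By Theorem~\ref{thmCriterion}, the expansion~\eqref{eqBinary} is complete for these paths too.

\section{Curved sequences modulo one}\label{sectMod}

\subsection{Linear forms and polynomials}

We use four known results, in which $C_0\ge1$ denotes a suitable absolute constant.
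The first two come from the geometry of numbers.

\begin{prop}\label{propGeometry}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(Vaaler~\cite{Vaaler})} If $S$ is a real matrix with $m$ columns and $0<\det(S^{\mathsf T}S)\le1$, then there is a nonzero $\mathbf a\in\bbZ^m$ such that every entry of $S\mathbf a$ lies in $[-1,1]$.
\item \textup{(Kannan and Lov\'asz~\cite{KaLo})} If a convex body in $\bbR^N$ contains no integer point, then for some nonzero $\mathbf a\in\bbZ^N$ its image under $\langle\mathbf a,\cdot\rangle$ has length at most $C_0N^2$.
\end{enumerate}
\end{prop}

The other two concern polynomials.

\begin{prop}\label{propPoly}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(Coppersmith and Rivlin~\cite{CR})} If a real polynomial $p$ of degree at most $K$ satisfies $|p(i)|\le1$ for $i=1,\ldots,h$, where $h\ge2K\ge2$, then $|p(0)|\le\exp(C_0(1+K^2/h))$.
\item \textup{(Borwein, Erd\'elyi and K\'os~\cite[Theorem~5.1]{BEK})} If $P$ is an integer polynomial with $P(0)\ne0$, whose coefficients have modulus at most $H$, where $H\ge e$, then $\max_{[1-\xi,1]}|P|\ge H^{-C_0/\xi}$ for every $\xi\in(0,1]$.
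\end{enumerate}
\end{prop}

The bound in~\cite{CR} is for the maximum of $|p|$ on $[1,h]$.
By the extremal property of Chebyshev polynomials, passing to $0$ costs a further factor of at most $\exp(2K/\sqrt{h-1})$, which gives~(a).
The theorem in~\cite{BEK} says that $|f(0)|^{c_1/\xi}\le e^{c_2/\xi}\sup_{[1-\xi,1]}|f|$, with absolute constants $c_1$ and $c_2$, whenever $f$ is analytic and $|f(z)|\le1/(1-|z|)$ in the unit disk.
Taking $f=P/H$ gives~(b).

\subsection{Proving Theorem~\ref{thmMod}}

Suppose that the numbers $u\ell_n$ were all very close to integers.
We construct an integer combination of shifts of this sequence that is small for a range of large $n$.
The combination is close to an integer at every $n$, and it cannot jump from one integer to another, so it stays small as $n$ decreases.
Positivity of $\psi$ shows that it cannot stay small for so long.

\begin{proof}[Proof of Theorem~\ref{thmMod}]
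Let $w(z)=\int_0^1y^z\psi(y)\,dy$, with $\psi$ as in~\eqref{eqCurved}.
This function is analytic for $\re z>0$, and is bounded there by $W=\int_0^1|\psi|$.
Choose $y_0\in(0,1)$ so that $\psi(y)\ge(1-y)^\nu$ on $[y_0,1)$, and write $L=\log u$.

We show that there is a constant $C$ such that, if $u\ge C$ and $m$ is an integer with $CL\le m\le L^2$, then
\begin{equation}\label{eqGoal}
\sum_{0\le n<7m}\|uw(n)\|^2\;\ge\;e^{-CB},\qquad\text{where }B=L^2/m .
\end{equation}
By~\eqref{eqCurved}, the left side is at most $4^d\sum_{n\le7m+n_0+d}\|u\ell_n\|^2$.
So the theorem follows, with a larger constant, on taking $m=\lfloor\min(N,L^2)/8\rfloor$.

Define $\veps$ and $C_1$ by
\[
\big((4C_0+1)(\nu+3)+4\big)\sqrt\veps=\tfrac12,\qquad C_1=16C_0/\veps+2,
\]
and put
\[
H=e^{4B},\qquad\eta=e^{-C_1B},\qquad K=\lceil2L\rceil,\qquad n_1=\lceil\veps m\rceil .
\]
We take $C$ to be large in terms of $\veps$, $C_1$, $W$ and $y_0$.
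Since $1\le B\le L/C$, we then have
\begin{equation}\label{eqSizes}
4m^2H\le u^{\sqrt\veps}\le u^{1/20}\qquad\text{and}\qquad2^{1-K}umHW\le u^{-1/6}\le\eta\le\tfrac18 .
\end{equation}

For $0\le n<7m$, let $\theta_n$ be the difference between $uw(n)$ and a nearest integer.
For all other integers $n$, let $\theta_n=0$.
Suppose that~\eqref{eqGoal} fails.
Since we may assume that $C\ge2C_1+8$, this implies that $\sum\theta_n^2\le\eta^2/H^2$.

\medskip\noindent\emph{Step 1: an auxiliary function.}
For real $a_0,\ldots,a_{m-1}$, write
\[
g(z)\;=\;u\sum_{j<m}a_jw(z+j)\;=\;\sum_{i\ge0}g_i\Big(\frac{z-4m}{4m}\Big)^{\!i}.
\]
Each $g_i$ is a real linear form in the $a_j$.
By Cauchy's estimate, its coefficients have modulus at most $uW$.
Consider the linear forms
\[
\frac{a_j}H\quad(0\le j<m),\qquad\frac1\eta\sum_ja_j\theta_{n+j}\quad(-m<n<7m),\qquad16g_i\quad(0\le i<K).
\]
If $S$ is their matrix, then $S^{\mathsf T}S=S_1+S_2$, where $S_1$ comes from the first two families and $S_2$ from the third.
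The eigenvalues of $S_1$ are at least $H^{-2}$, and its diagonal entries equal $H^{-2}+\eta^{-2}\sum\theta_n^2\le2H^{-2}$.
Hadamard's inequality gives $\det S_1\le(2H^{-2})^m\le e^{-7L^2}$.
The matrix $S_2$ is positive semidefinite, with rank at most $K$ and trace at most $256Kmu^2W^2$.
Hence
\[
\det(S_1+S_2)\;\le\;\big(1+256Kmu^2W^2H^2\big)^K\det S_1\;\le\;u^{3K}e^{-7L^2}\;\le\;1 .
\]
By Proposition~\ref{propGeometry}(a), we can choose integers $a_j$, not all zero, for which all of the forms lie in $[-1,1]$.
In particular $|a_j|\le H$, so $|g_i|\le umHW$ for all $i$.
By~\eqref{eqSizes},
\begin{equation}\label{eqgSmall}
|g(z)|\;\le\;\tfrac18+2^{1-K}umHW\;\le\;\tfrac14\qquad(2m\le z\le6m).
\end{equation}

Let $j_0$ be the least index with $a_{j_0}\ne0$, and put
\[
P(y)=\sum_{j\ge j_0}a_jy^{j-j_0},\qquad G(z)=u\int_0^1y^zP(y)\psi(y)\,dy=u\sum_{j\ge j_0}a_jw(z-j_0+j).
\]
Then $G$ is analytic for $\re z>0$ and is bounded there by $umHW$.
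For each integer $n\in[1,6m]$, the number $G(n)$ is congruent modulo $1$ to $\sum_ja_j\theta_{n-j_0+j}$.
Therefore
\begin{equation}\label{eqNear}
\|G(n)\|\le\eta\qquad(1\le n\le6m).
\end{equation}

\medskip\noindent\emph{Step 2: smallness propagates.}
We claim that $|G(n)|\le\eta$ for every integer $n\in[n_1,6m]$.
By~\eqref{eqNear}, it is enough to show that $|G(n)|\le\frac12$.
For $n\ge3m$ this follows from~\eqref{eqgSmall}, since $G(n)=g(n-j_0)$.

Now let $n_1\le n<3m$, and suppose that the claim holds for all larger integers up to $6m$.
Let $p$ be the Taylor polynomial of $G$ at $n$ of degree $K-1$.
By Cauchy's estimate on the disk $|z-n|<n$ and by~\eqref{eqSizes}, we have $|G-p|\le\eta$ on $[n,3n/2]$.
So $|p|\le2\eta$ at the points $n+1,\ldots,n+h$, where $h=\lfloor n/2\rfloor$.
Since $h\ge\veps m/3\ge2K$ and $K^2/h\le15B/\veps$, Proposition~\ref{propPoly}(a) gives
\[
|G(n)|\;=\;|p(n)|\;\le\;2\eta\exp(16C_0B/\veps)\;=\;2e^{-2B}\;<\;\tfrac12 .
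\]
The claim follows by downward induction.

\medskip\noindent\emph{Step 3: positivity.}
Let
\[
I\;=\;\int_0^1y^{n_1}P(y)^2\psi(y)\,dy\;=\;\frac1u\sum_{j\ge j_0}a_jG(n_1+j-j_0).
\]
By Step 2, $I\le mH/u\le u^{-9/10}$.

For a lower bound, put $\xi=L/(m\sqrt\veps)$.
This is at most $1/(C\sqrt\veps)$, so we may assume that $\xi\le\frac1{10}$ and $1-2\xi\ge y_0$.
By Proposition~\ref{propPoly}(b), there is a point $y_1\in[1-\xi,1]$ at which
\[
|P(y_1)|\;\ge\;v,\qquad\text{where }\ v=H^{-C_0/\xi}=u^{-4C_0\sqrt\veps}.
\]
Let $\iota=v/(4m^2H)$.
Then $2\iota\le\xi$, and $\iota\ge u^{-(4C_0+1)\sqrt\veps}$ by~\eqref{eqSizes}.
Since $|P'|\le m^2H$ on $[0,1]$, throughout the interval $[y_1-2\iota,\,y_1-\iota]$ we have
\[
|P(y)|\ge v/2\ge\iota,\qquad\psi(y)\ge\iota^\nu,\qquad y^{n_1}\ge(1-2\xi)^{n_1}\ge e^{-4\xi\veps m}=u^{-4\sqrt\veps}.
\]
By the choice of $\veps$, this interval contributes at least $\iota^{\nu+3}u^{-4\sqrt\veps}\ge u^{-1/2}$ to $I$.
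The integrand is nonnegative on the rest of $[y_0,1)$.
The contribution of $[0,y_0]$ has modulus at most $(mH)^2Wy_0^{n_1}$, which is at most $1/u$ because $n_1\ge\veps CL$.
Thus $I\ge u^{-1/2}-u^{-1}$, contradicting the upper bound.
\end{proof}

\subsection{Optimality}

Proposition~\ref{propPoly}(b) also shows, by duality, that a small smooth perturbation of any sequence is as close to integral as Theorem~\ref{thmMod} permits.

\begin{prop}\label{propOptimal}
There is an absolute constant $c_0>0$ with the following property.
Let $(\ell^0_n)$ be any real sequence, and let $N(u)$ be an integer between $\log u$ and $(\log u/\log\log u)^2$ for each large $u$.
Then there is a measurable $\chi:[0,1]\to[\frac14,\frac34]$ such that the sequence $\ell_n=\ell_n^0-\int_0^1y^n\chi(y)\,dy$ satisfies
\[
\sum_{n\le N(u)}\|u\ell_n\|^2\;\le\;\exp\!\Big(-c_0\,\frac{\log^2u}{N(u)}\Big)
\]
for arbitrarily large $u$.
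\end{prop}
\begin{proof}
Let $u$ be large, and put $L=\log u$, $N=N(u)$ and $B=c_0L^2/N$.
Then $c_0\log^2L\le B\le c_0L\le N$.
Consider the symmetric convex body
\[
\mathcal K=\Big\{\Big(\int_0^1y^n\phi(y)\,dy+\epsilon_n\Big)_{1\le n\le N}\;:\;\phi\text{ measurable},\ |\phi|\le\sqrt u,\ |\epsilon_n|\le N^3e^{-B}\Big\}.
\]
Given a nonzero $\mathbf a\in\bbZ^N$, let $P(y)=\sum a_ny^n$.
The maximum of $\langle\mathbf a,\cdot\rangle$ on $\mathcal K$ is
\[
\sqrt u\int_0^1|P|\;+\;N^3e^{-B}\sum|a_n| .
\]
We claim that this is at least $N^3$.
That is clear if some $|a_n|$ exceeds $e^B$.
Otherwise, divide $P$ by the largest possible power of $y$ and apply Proposition~\ref{propPoly}(b) with $\xi=\frac12\sqrt{B/N}$.
If $c_0$ is small enough, this gives
\[
\max_{[0,1]}|P|\;\ge\;(1-\xi)^Ne^{-C_0B/\xi}\;\ge\;\exp\big(-(1+2C_0)\sqrt{c_0}\,L\big)\;\ge\;u^{-1/10},
\]
and also $|P'|\le N^2e^B\le u^{1/10}$ on $[0,1]$.
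Hence $\int_0^1|P|\ge\frac14u^{-3/10}$, and the claim follows.
By Proposition~\ref{propGeometry}(b), every translate of $\mathcal K$ contains an integer point.

Now start with $\chi_0=\frac12$.
Given $\chi_{k-1}$ and a large $u=u_k$, what we have just proved provides a function $\chi_k=\chi_{k-1}+\phi/u$, with $|\phi|\le\sqrt u$, such that
\[
\Big\|u\Big(\ell_n^0-\int_0^1y^n\chi_k(y)\,dy\Big)\Big\|\;\le\;N^3e^{-B}\qquad(1\le n\le N).
\]
We have $|\chi_k-\chi_{k-1}|\le u_k^{-1/2}$.
So if the $u_k$ increase fast enough, then the $\chi_k$ converge uniformly to some $\chi$ with values in $[\frac14,\frac34]$, and replacing $\chi_k$ by $\chi$ at most doubles these bounds.
Finally, $4N^7e^{-2B}\le e^{-B}$ for large $u$.
\end{proof}

\section{Singularities and error terms}\label{sectAnalysis}

In this section, $\CCC$ is a regular class.
In the sequence-like case we set $k_j=1$ for all $j$.
Then in both cases $\sum p_jk_j=1$, the mean $\bar\lambda=\sum p_j\lambda_j$ is positive, and
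\begin{equation}\label{eqMoment}
\sum_jp_je^{c(\lambda_j+k_j)}<\infty\qquad\text{for some }c>0 .
\end{equation}
Since $2D(t)=\sum p_j|1-e^{it\lambda_j}|^2$, we have $D(qt)\le q^2D(t)$ for every integer $q$.

\subsection{Locating the singularities}

We need a description of $F$ near the imaginary axis that is uniform in the height.

\begin{prop}\label{propLocal}
There are constants $r,\veps,\eta_0\in(0,1)$ such that the following statements hold, all bounds being uniform in $t_0\in\bbR$.
\begin{enumerate}[(i)]
\item If $D(t_0)\le\veps$, then there is a point $\omega(t_0)=-\delta+it$, with $\delta\ge0$, at distance at most $r/10$ from $it_0$, and there are bounded analytic functions $G$ and $H$ on the disk $|s-it_0|<r$, such that
\[
F(s)=G(s)+H(s)\,(s-\omega(t_0))^{-\alpha}
\]
on the right half of this disk.
The disk contains no other point of the form $\omega(t_1)$.
\item In the same situation, $D(t)\ll\delta\ll D(t_0)$.
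\item If $D(t_0)>\veps$, then $F$ extends to a bounded analytic function on the disk $|s-it_0|<\eta_0$.
\item If $D(t_0)$ is small enough, then there is a positive integer $q\ll1$ such that the function $H$ associated with $qt_0$ satisfies $|H(\omega(qt_0))|\gg1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Psi(s,y)=\sum p_je^{-s\lambda_j}y^{k_j}$.
By~\eqref{eqMoment}, this is analytic and bounded on some region $\re s>-c$, $|y|<1+c$.
By the Cauchy--Schwarz inequality, on a fixed neighbourhood of $(0,1)$ we have
\begin{equation}\label{eqPerturb}
\Psi(it_0+s,y)=\Psi(s,y)+O\big(\sqrt{D(t_0)}\big).
\end{equation}

\emph{(i)} We first write $F$ in terms of a single function $\Pi$.
In the sequence-like case, put $\Pi(s)=1-\Psi(s,1)$.
Then $F=g_*+h_*\Pi^{-\alpha}$, where $g_*$ and $h_*$ are obtained from $g$ and $h$ by replacing each $z^\gamma$ by $e^{-(\mu+s)\gamma}$.

In the tree-like case, consider the branching process in which each vertex is independently atom $j$ with probability $p_j$.
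It is critical, with offspring variance $\sigma^2>0$, so it is almost surely finite.
The sum of $k_j-1$ over the vertices of a tree is $-1$.
So a tree $\mathfrak c$ has probability $\rho^{|\mathfrak c|}/\tau$, and the sum $\Sigma$ of the $\lambda_j$ over its vertices is $|\mathfrak c|-\gamma_0$.
Hence
\[
F(s)=\tau e^{-s\gamma_0}Y(s),\qquad\text{where }\ Y(s)=\mathbb E\,e^{-s\Sigma}\ \text{ satisfies }\ Y=\Psi(s,Y).
\]
The function $\Psi(0,y)-y$ has a double zero at $y=1$.
Fix a small circle about $1$ with no other zero on or inside it.
If $r$ and $\veps$ are small, $D(t_0)\le\veps$ and $|s-it_0|\le2r$, then~\eqref{eqPerturb} shows that $|\Psi(s,y)-y|\gg1$ on this circle.
By Rouch\'e's theorem there are exactly two zeros inside it, which we write as $V(s)\pm\Pi(s)^{1/2}$.
The power sums of these zeros are given by integrals around the circle, so $V$ and $\Pi$ are analytic, and they inherit the estimate~\eqref{eqPerturb}.
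Since $\Psi_s(0,1)=-\bar\lambda$ and $\Psi_{yy}(0,1)=\sigma^2$, we have $\Pi'(0)=2\bar\lambda/\sigma^2$.

As $D(t_0)\to0$, each $e^{it_0\lambda_j}$ tends to $1$, so $Y(it_0)\to1$ by dominated convergence.
Thus, for small $\veps$, the value $Y(it_0)$ lies inside the circle.
By continuity, so does $Y(s)$ on the right half of the disk $|s-it_0|\le2r$.
There we have $Y=V\pm\Pi^{1/2}$.

In both cases, then, $\Pi$ has a simple zero at $0$, and $\Pi(it_0+s)=\Pi(s)+O(\sqrt{D(t_0)})$.
We reduce $r$ so that $\Pi$ has no other zero in $|s|\le2r$, and then reduce $\veps$.
By Rouch\'e's theorem, $\Pi$ has exactly one zero $\omega=\omega(t_0)$ in the disk $|s-it_0|\le2r$, and $|\omega-it_0|\ll\sqrt{D(t_0)}$.
By the maximum principle, $U(s)=\Pi(s)/(s-\omega)$ and its reciprocal are bounded on this disk.
We have $\re\omega\le0$, because in the right half-plane $\Pi$ is either nonzero or the square of the analytic function $Y-V$.
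Substituting $\Pi=(s-\omega)U$ gives the required form for $F$.
The last assertion holds because the definition of $\Pi(s)$ does not depend on $t_0$.

\emph{(ii)} In the tree-like case, write the double zero $V(\omega)$ as $e^{\xi+i\theta}$, with $\xi,\theta\ll\sqrt{D(t_0)}$.
In the sequence-like case, put $\xi=\theta=0$.
Let
\[
\xi_j=\delta\lambda_j+\xi(k_j-1),\qquad\theta_j=-t\lambda_j+\theta(k_j-1),\qquad J=\sum_jp_j(1-\cos\theta_j).
\]
The triangle inequality in $\ell^2(p)$ gives $\sqrt J\le\sqrt{D(t_0)}+O(|t-t_0|+|\theta|)$ and $\sqrt{D(t)}\le\sqrt J+O(|\theta|)$.
In the tree-like case, the term of $J$ from atom $0$ shows that $\theta^2\ll J$.
Hence $D(t)\ll J\ll D(t_0)$, and it remains to show that $J$ and $\delta$ are of the same order.

Taking real parts in $\Psi/y=1$ and $\Psi_y=1$ at the point $(\omega,e^{\xi+i\theta})$ gives
\[
\sum_jp_je^{\xi_j}\cos\theta_j=1,\qquad\sum_jp_j(k_j-1)e^{\xi_j}\cos\theta_j=0 .
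\]
Put $v=\delta+|\xi|$, and substitute
\[
e^{\xi_j}\cos\theta_j=e^{\xi_j}-(1-\cos\theta_j)-(e^{\xi_j}-1)(1-\cos\theta_j).
\]
H\"older's inequality gives $\sum p_j|X_j|(1-\cos\theta_j)\ll(\sum p_jX_j^4)^{1/4}J^{3/4}$ for any real $X_j$.
So, by~\eqref{eqMoment}, the first equation becomes
\[
J=\bar\lambda\delta+O(v^2+vJ^{3/4}).
\]
In the tree-like case, the second becomes $\sigma^2\xi=O(\delta+v^2+J^{3/4})$.
Both $v$ and $J$ tend to zero with $\veps$.
So in either case, for small $\veps$, we have $v\ll\delta+J^{3/4}$, and therefore $J-\bar\lambda\delta\ll\delta^2+J^{3/2}$.
This implies that $J\ll\delta\ll J$.
We now fix $\veps$.

\emph{(iii)} In the sequence-like case, $\re\Pi(it_0)=D(t_0)>\veps$ and $\Pi'$ is bounded, which suffices.

In the tree-like case, $\Sigma$ takes the value $0$ with positive probability, on the tree consisting of atom $0$ alone.
It also takes each value $\lambda_j$ with positive probability, on the tree with root $j$ all of whose children are atom $0$.
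So $|Y(it_0)|\to1$ would force $e^{it_0\lambda_j}\to1$ for every $j$, and hence $D(t_0)\to0$.
Thus $|Y(it_0)|\le1-c'$ for some constant $c'>0$, and
\[
|\Psi_y(it_0,Y(it_0))|\le\Psi_y(0,1-c')<1 .
\]
Since $\Psi$ is bounded, the implicit function theorem continues $Y$ boundedly to a disk of fixed radius.

\emph{(iv)} In the tree-like case, $H=\pm\tau e^{-s\gamma_0}U^{1/2}$, and we may take $q=1$.
In the sequence-like case, $|H|=|h_*||U|^{-\alpha}$.
The series $h_*$ converges absolutely at $0$, where its value is $h(\rho)\ne0$.
Applying Dirichlet's approximation theorem to the exponents of a fixed long partial sum, we find a positive integer $q\ll1$ with $|h_*(iqt_0)|\ge|h(\rho)|/2$.
This suffices, since $h_*'$ is bounded and $|\omega(qt_0)-iqt_0|\ll\sqrt{D(t_0)}$.
\end{proof}

Let $\Omega$ be the set of all the points $\omega(t_0)$.
It contains $0$, and by~(i) the imaginary parts of its elements are at least $r/2$ apart.
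Fix a positive $\eta<\min(r,\eta_0,\mu)/10$, and cut the half-plane $\re s>-2\eta$ leftwards from each point of $\Omega$.
Each of the local extensions of $F$ is obtained by continuation along horizontal lines from the right, so they agree where they overlap.
Thus $F$ is analytic on the cut half-plane.
It is bounded at points whose distance from $\Omega$ is at least $\eta/4$.

\subsection{Bounding the error}

Let $D_*(T)$ be the minimum of $D$ on $[1,T]$.

\begin{prop}\label{propUpper}
There is a constant $c>0$ such that, uniformly for large $x$ and all $T\ge2$,
\[
E(x)\;\ll\;\frac1T+e^{-cxD_*(T^2)}\log T .
\]
\end{prop}
\begin{proof}
Let $A(x)=|\CCC_{\le x}|$.
Let $A_-(x)$ and $A_+(x)$ be the averages of $A$ over $[x-1/T,x]$ and $[x,x+1/T]$, so that $A_-\le A\le A_+$.
Laplace inversion gives the absolutely convergent integrals
\[
\rho^xA_\pm(x)=\frac1{2\pi i}\int_{\re s=1}F(s)K_\pm(s)e^{sx}\,ds,\qquad K_\pm(s)=\pm T\,\frac{e^{\pm(\mu+s)/T}-1}{(\mu+s)^2}.
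\]
For $|s|\le\eta$, we have $K_\pm(s)=1/(\mu+s)+O(1/T)$.
In the strip $-\eta\le\re s\le1$, we have $K_\pm(s)\ll w(\im s)$, where
\[
w(t)=\min\Big(\frac1{1+|t|},\,\frac T{(1+|t|)^2}\Big).
\]

We move the contour to $\re s=-\eta$, making a detour for each $\omega=-\delta+it\in\Omega$ with $\delta\le2\eta$.
If $\delta\ge\eta/2$, the detour follows three sides of a rectangle, along the lines $\im s=t\pm\eta$ and $\re s=-\eta/4$.
If $\delta<\eta/2$, it is a keyhole, which follows both sides of the cut and the circle $|s-\omega|=1/x$.

Away from the keyholes, $F$ is bounded and $\re s\le-\eta/4$, so that part of the contour contributes $O(e^{-\eta x/4}\log T)$.
On a keyhole, the analytic part $G$ contributes nothing, and the singular part contributes
\[
\ll\;w(t)\,e^{-\delta x}\Big(x^{\alpha-1}+\int_{1/x}^\infty v^{-\alpha}e^{-xv}\,dv\Big)\;\ll\;w(t)\,e^{-\delta x}x^{\alpha-1}.
\]
By the same estimate, the keyhole at $0$ contributes $M(x)+O(x^{\alpha-1}/T)$.

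Since the heights $t$ are separated, $\sum w(t)\ll\log T$, and the terms with $|t|>T^2$ have sum $O(1/T)$.
For $0<|t|\le T^2$, we have $|t|\ge r/2$, and Proposition~\ref{propLocal}(ii) gives $\delta\gg D(t)\gg D_*(T^2)$.
The result follows, the term $e^{-\eta x/4}\log T$ being absorbed because $D\le2$.
\end{proof}

In the other direction, a single small value of $D$ forces the error to be large.
Write $R(x)=\rho^x|\CCC_{\le x}|-M(x)=x^{\alpha-1}E(x)$.

\begin{prop}\label{propLower}
Let $n\ge0$ be an integer with $n+\alpha\ge1$.
If $t_0\ge2$ and $D(t_0)$ is small enough, then there is a positive $\delta\ll D(t_0)$, not depending on $n$, such that
\[
\int_0^\infty x^n|R(x)|e^{-\delta x}\,dx\;\gg\;\frac{n!}{t_0\,(2\delta)^{n+\alpha}} .
\]
The smallness required of $D(t_0)$ and the last implied constant may depend on $n$, but do not do so when $\alpha=1$.
\end{prop}
\begin{proof}
Let $\omega=-\delta+it$ be the point $\omega(qt_0)$ from Proposition~\ref{propLocal}(iv).
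Then $t_0\ll t\ll t_0$, and $0<\delta\ll D(t_0)$ by Proposition~\ref{propLocal}(ii).

For $\re s>0$, the Laplace transform of $R$ is $\widehat R(s)=F(s)/(\mu+s)-\widehat M(s)$.
From the definition of $M$, the transform $\widehat M$ is a Cauchy integral over the circle of radius $\eta$.
So it is analytic and $O(1/|s|)$ for $|s|\ge2\eta$.
Hence
\[
\widehat R(s)=G_1(s)+H_1(s)(s-\omega)^{-\alpha},
\]
where $G_1$ and $H_1$ are analytic and $O(1/t_0)$ on the disk $|s-\omega|<r/2$, and $|H_1(\omega)|\gg1/t_0$.
Differentiating $n$ times at $s=\omega+2\delta=\delta+it$, we obtain
\[
|\widehat R^{(n)}(\delta+it)|\;=\;\big|H_1(\omega)\,\alpha(\alpha+1)\cdots(\alpha+n-1)\big|\,(2\delta)^{-n-\alpha}\,(1+O(\delta)).
\]
The left side is at most the integral in the statement.
When $\alpha=1$, we may take $H_1$ to be constant.
Cauchy's estimate $G_1^{(n)}(\delta+it)\ll n!\,(4/r)^n/t_0$ then shows that the $O(\delta)$ is uniform in $n$.
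\end{proof}

\subsection{Proving Theorems~\ref{thmMain}--\ref{thmCriterion}}

We start with the criterion.

\begin{proof}[Proof of Theorem~\ref{thmCriterion}]
Suppose that $D(t)=t^{-o(1)}$.
Given $\kappa>0$, take $T=x^\kappa$.
Then $D_*(T^2)\gg x^{-1/2}$, so $E(x)\ll x^{-\kappa}$ by Proposition~\ref{propUpper}.

Conversely, suppose that $E(x)\ll x^{-\kappa}$, and fix an integer $n>\kappa+|\alpha|+1$.
Then the integral in Proposition~\ref{propLower} is $O(\delta^{\kappa-n-\alpha})$.
Hence $\delta^\kappa\gg1/t_0$, and so $D(t_0)\gg t_0^{-1/\kappa}$.
This bound is trivial when $D(t_0)$ is not small enough for the proposition to apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The atom of size $\ell_n$ has $p_j\gg\rho^{\ell_n}$, and its $\lambda_j$ differs from $\ell_n$ by a constant.
These $\lambda_j$ therefore form a curved sequence.
We apply Theorem~\ref{thmMod} to them with $u=t/2\pi$, and use the inequality $1-\cos2\pi y\ge8\|y\|^2$.
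With $L=\log t$, this gives
\begin{equation}\label{eqD}
D(t)\;\gg\;\exp\Big(-\mu\max_{n\le N}\ell_n-CL^2/N\Big)
\end{equation}
for all large $t$ and all $N\ge CL$.

(a) Taking $N=kL$ in~\eqref{eqD}, where $k\ge C$ is fixed, gives $D(t)\ge t^{-C/k-o(1)}$.
Since $k$ is arbitrary, Theorem~\ref{thmCriterion} applies.

(b) Taking $N=CL^{2/(1+a)}$ gives $D_*(T)\ge\exp(-C'(\log T)^{2a/(1+a)})$ for all $T\ge2$, where $C'$ is a constant.
Choose $\log T=c(\log x)^{(1+a)/(2a)}$, with $c$ so small that $D_*(T^2)\ge x^{-1/2}$.
Then $E(x)\ll1/T$ by Proposition~\ref{propUpper}.

(c) Taking $N=L^2$ gives $D_*(T)\gg(\log T)^{-2\beta\mu}$.
Choose $T=\exp(x^\theta)$, where $\theta=1/(2\beta\mu+1)$.
Then $xD_*(T^2)\gg x^\theta$, and Proposition~\ref{propUpper} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
We apply Proposition~\ref{propOptimal} with $\ell^0_n=n^a$ or $\ell_n^0=\log(n+2)$.
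In each case, the calculation in Proposition~\ref{propCurved} shows that $-\Delta^2\ell^0_{n+1}$ is the moment sequence of a nonnegative density.
Passing to $\ell_n$ adds $y(1-y)^2\chi(y)$ to this density, so $(\ell_n)$ is curved.
Also, each $\ell_n$ is positive.
The tilings form a regular class with $\alpha=1$, so $R=E$.
Below, $u$ runs through the values supplied by Proposition~\ref{propOptimal}, $L=\log u$, $t_0=2\pi u$, and $\delta$ is as in Proposition~\ref{propLower}.
We have
\[
\delta\;\ll\;D(t_0)\;\ll\;e^{-c_0L^2/N}+\sum_{n>N}\rho^{\ell_n}.
\]

For $\ell^0_n=n^a$, take $N=\lceil L^{2/(1+a)}\rceil$, and put $p=(1+a)/(2a)$ and $X=1/\delta$.
Then $\log X\gg L^{1/p}$, so $t_0\le\exp(C_2\log^pX)$ for some constant $C_2$.
Suppose that $E(x)\ll\exp(-C\log^px)$, where $C=2^{p+1}C_2$.
Splitting the integral in Proposition~\ref{propLower} at $\sqrt X$, and dividing by $n!\,X^{n+1}$, we obtain
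\[
2^{-n}\exp(-C_2\log^pX)\;\ll\;X^{-(n+1)/2}+\exp(-2C_2\log^pX),
\]
uniformly in $n$.
For $n=\lceil4C_2\log^{p-1}X\rceil$, this is false when $X$ is large.

For $\ell_n^0=\log(n+2)$, take $N=\lfloor(L/\log L)^2\rfloor$.
Here $\mu>1$, and $\delta\le L^{-2(\mu-1)+o(1)}$.
Suppose that $E(x)\ll\exp(-x^\theta)$.
Then Proposition~\ref{propLower} gives $n!\,(2\delta)^{-n-1}\ll t_0\,\Gamma((n+1)/\theta)$, uniformly in $n$.
Setting $n=\lceil L\rceil$ and taking $n$th roots, we find that $1/\delta\ll L^{1/\theta-1}$.
Therefore $2(\mu-1)\le1/\theta-1$, that is, $\theta\le1/(2\mu-1)$.
\end{proof}

For logarithmic sizes with $\beta=1$, a gap remains between the exponents $1/(2\mu+1)$ and $1/(2\mu-1)$.
We expect the second to be correct, up to an arbitrarily small loss.
By Proposition~\ref{propUpper}, this would follow from a stronger form of Theorem~\ref{thmMod} just beyond the critical length.

\begin{conj}
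If $(\ell_n)$ is curved, $\veps>0$ and $N=(\log u)^{2+\veps}$, then $\sum_{n\le N}\|u\ell_n\|^2\gg N$ for all large $u$.
\end{conj}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BC} D.~Bevan and J.~Cond\'e. Introducing irrational enumeration: analytic combinatorics for objects of irrational size. arXiv:2412.14682.

\bibitem{BEK} P.~Borwein, T.~Erd\'elyi and G.~K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.}, 79:22--46, 1999.

\bibitem{Boyer} J.-B.~Boyer. The speed of convergence in the renewal theorem. arXiv:1506.07625.

\bibitem{CR} D.~Coppersmith and T.~J.~Rivlin. The growth of polynomials bounded at equally spaced points. \emph{SIAM J. Math. Anal.}, 23:970--983, 1992.

\bibitem{FO} P.~Flajolet and A.~Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.}, 3:216--240, 1990.

\bibitem{FRV} P.~Flajolet, M.~Roux and B.~Vall\'ee. Digital trees and memoryless sources: from arithmetics to analysis. In \emph{Proceedings of AofA'10}, DMTCS Proceedings AM, 2010.

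\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Guo} Y.~Guo. The Waring--Goldbach problem in short intervals under the Generalized Riemann Hypothesis. arXiv:2609.16048.

\bibitem{Hwang} H.-K.~Hwang. Distribution of the number of factors in random ordered factorizations of integers. \emph{J. Number Theory}, 81:61--92, 2000.

\bibitem{Ikehara} S.~Ikehara. On Kalm\'ar's problem in ``Factorisatio Numerorum'', II. \emph{Proc. Phys.-Math. Soc. Japan}, 23:767--774, 1941.

\bibitem{Kalmar} L.~Kalm\'ar. \"Uber die mittlere Anzahl der Produktdarstellungen der Zahlen (Erste Mitteilung). \emph{Acta Litt. Sci. Szeged}, 5:95--107, 1931.

\bibitem{KaLo} R.~Kannan and L.~Lov\'asz. Covering minima and lattice-point-free convex bodies. \emph{Ann. of Math.}, 128:577--602, 1988.

\bibitem{KL} M.~Klazar and F.~Luca. On the maximal order of numbers in the ``factorisatio numerorum'' problem. \emph{J. Number Theory}, 124:470--490, 2007.

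\bibitem{LvF} M.~L.~Lapidus and M.~van Frankenhuijsen. A prime orbit theorem for self-similar flows and Diophantine approximation. arXiv:math/0111067.

\bibitem{OpenAI} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$. Preprint, github.com/openai/math, 2026.

\bibitem{Pisot} C.~Pisot. La r\'epartition modulo 1 et les nombres alg\'ebriques. \emph{Ann. Scuola Norm. Sup. Pisa}, 7:205--248, 1938.

\bibitem{Schmidt} W.~M.~Schmidt. Simultaneous approximation to algebraic numbers by rationals. \emph{Acta Math.}, 125:189--201, 1970.

\bibitem{Vaaler} J.~D.~Vaaler. A geometric inequality with applications to linear forms. \emph{Pacific J. Math.}, 83:543--553, 1979.

\end{thebibliography}
}

\end{document}
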